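\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{MaxWeight Scheduling: Smoothness of Service\\ in Every Switch and at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a generalized switch under MaxWeight and ask how long a flow can go without service. Singh and Stolyar proved that service gaps stay tight in heavy traffic, for a fixed switch with i.i.d.\ arrivals having a density. We prove a non-asymptotic bound with absolute constants, valid for every switch and every load, including overload. A flow with throughput $r$ suffers a gap of $T$ slots with probability at most $5\exp(-r^2T/(40\sigma^2))$, where $\sigma$ is a bound on the arrivals and service in one slot. The time scale $\sigma^2/r^2$ is sharp in each parameter. A second-moment version holds for arbitrary stationary input, and both bounds extend to back-pressure networks.

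We then show that in any packet switch the MaxWeight weights can be chosen so that, for all flows simultaneously, the mean wait for the next service is within a logarithmic factor of the best possible, whatever the load. Finally, among the MaxWeight-$\alpha$ rules, only $\alpha=1$ gives smooth service in every switch.
\end{abstract}

\section{Introduction}

Consider a scheduler that divides a wireless channel, or a switch fabric, among several traffic flows. Each flow needs (a) a prescribed long-run service rate, and (b) service that is spread evenly over time. The second requirement matters for real-time traffic \cite{HBK}. The MaxWeight algorithm \cite{TE,St} meets (a) whenever this is possible. Its decisions take no account of when a flow was last served, however, and near capacity its queues are very long. It is therefore not clear that it meets (b).

Singh and Stolyar \cite{SS} posed this question and gave a qualitative answer. They fix a switch and let the arrival rates converge to a point on the boundary of the rate region. The arrivals are i.i.d., with a density bounded above and below on a large rectangle. They prove that the unscaled queue-differential process converges to a positive recurrent Markov chain, and deduce that the service gaps are tight along the sequence. The argument gives no estimate of the gaps, and it does not apply to packet arrivals, deterministic virtual arrivals or correlated input.

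In this paper we answer the question quantitatively and without these restrictions.
\begin{itemize}
\item Over $T$ slots, the service of every flow has a sub-Gaussian deviation of order $\sqrt T$ from its nominal value. The bound does not involve the load or the shape of the rate region. In particular, gaps have exponential tails (Theorem~\ref{th-main}).
\item For arbitrary stationary input, the queue increments satisfy a second-moment inequality of the same form as the one known for partial sums of the input (Theorem~\ref{th-dep}).
\item With suitable weights, MaxWeight is nearly optimally smooth for each individual flow, in every packet switch (Theorem~\ref{th-weights}). With equal weights this is false, and the time scale in Theorem~\ref{th-main} is attained (Theorem~\ref{th-sharp}).
\item If queue lengths are raised to any power $\alpha\neq1$, smoothness can fail (Theorem~\ref{th-alpha}).
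\end{itemize}

We use neither a heavy traffic limit nor state space collapse. MaxWeight is a stochastic subgradient method for a convex function $f$. Consequently the squared distance from the current queue vector to an \emph{earlier} one has a bounded drift, up to a difference of two values of $f$. In steady state this difference has mean zero, however long the queues are. The resulting inequality is a weighted sum over the flows, with the same weights that the scheduler uses. It thus has the form of Walras' law in economics, and a fixed-point argument turns it into a guarantee for every flow.

Besides \cite{SS}, the closest work is that of Li, Li and Eryilmaz \cite{LLE1,LLE2}. They observe that MaxWeight serves low-rate flows irregularly, and they modify it by adding a counter of the time since the last service. Our results concern the unmodified algorithm. The steady-state heavy traffic theory \cite{ES,MS,HM} estimates queue lengths and their distance from a cone, with constants that depend on the limiting point. Sharifnassab, Tsitsiklis and Golestani \cite{STG} bound the distance between the queue process and its fluid trajectory, pathwise and uniformly in the load. They assume deterministic service, and their constant depends on the network. The finite-time bounds of \cite{LTX,LTXu} include a $\sqrt T$ envelope for a system started empty, whereas we need one for a window that starts at a typical, heavily loaded state.

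Several ideas are borrowed. The subgradient view of MaxWeight is well known; see, e.g., \cite{STG}. Comparing a subgradient iterate with an earlier iterate is the device used by Shamir and Zhang \cite{SZ}. The dyadic recursion in Section~\ref{sec-dep} follows that of Peligrad and Utev \cite{PU} for partial sums. The fixed-point step in Section~\ref{sec-weights} is the classical argument for the existence of a market equilibrium \cite{De}.

Sections~\ref{sec-model} and~\ref{sec-mw} describe the model and the algorithm, and Section~\ref{sec-results} states the results. Section~\ref{sec-back} collects some general facts. The upper bounds are proved in Sections~\ref{sec-incr}--\ref{sec-weights} and the negative results in Sections~\ref{sec-lower} and~\ref{sec-alpha}. Section~\ref{sec-multi} treats multi-hop networks.

\subsection{Basic notation}

Vectors in $\R^N$ are rows, and inequalities and minima of vectors are componentwise. Given positive weights $\gamma=(\gamma_1,\dots,\gamma_N)$, we put
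\[
\ip{x}{y}=\sum_i\gamma_ix_iy_i,\qquad \|x\|=\ip{x}{x}^{1/2}.
\]
Distances, projections and Lipschitz constants in $\R^N$ refer to this norm. We write $x^+=\max(x,0)$ and $x\wedge y=\min(x,y)$. The symbols $O_P$ and $o_P$ denote orders in probability.

\section{System model}\label{sec-model}

The switch serves $N$ flows in discrete time. At the start of slot $t$ the queue lengths are $Q(t)\in\R^N_+$. The scheduler sees a switch state $M(t)$, taken from a finite set, and picks one of finitely many decisions $k(t)$. A random service vector $S(t)\ge0$ is offered, and then work $A(t)\geq 0$ arrives. The departures are $D(t)=\min(Q(t),S(t))$, the wasted service is $U(t)=S(t)-D(t)$, and
\[
Q(t+1)=Q(t)-D(t)+A(t).
\]

We call the sequence $(M(t),A(t))$ the \emph{input}. It is stationary, with $\PP(M(t)=m)=\pi_m$ and $\E A(t)=\lambda$. Let $\F_t$ be the history before slot $t$, including $Q(t)$. Given its own past, the future of the input is independent of $\F_t$. Given $\F_t$, the input and the decision, the law of $S(t)$ depends only on $(M(t),k(t))=(m,k)$. Its mean is denoted by $\mu^{m,k}$.

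We always assume $\|S(t)\|\le s$. Except in Theorem~\ref{th-dep}, we also assume that $\|A(t)\|\le a$ and that the input is \emph{i.i.d.}, meaning that $M(\cdot)$ and $A(\cdot)$ are independent i.i.d.\ sequences. We put
\[
\sigma=2a+s .
\]
The components of $A(t)$ may be dependent, discrete or deterministic. The model of \cite{SS} is a special case with one switch state. A \emph{packet switch} is a system with integer queues and $A_i(t),S_i(t)\in\{0,1\}$.

\section{MaxWeight scheduling scheme. Observation regimes}\label{sec-mw}

MaxWeight with weights $\gamma$ chooses
\[
k(t)\in\argmax_k\ \ip{Q(t)}{\mu^{M(t),k}} .
\]
Ties may be broken using the history and independent randomization. \emph{MaxWeight-$\alpha$}, for $\alpha>0$, is the same rule with $Q_i^\alpha$ in place of $Q_i$.

Let $V_m$ be the set of $x\ge0$ that are dominated by a convex combination of the vectors $\mu^{m,k}$. The rate region is the compact convex set $V=\sum_m\pi_mV_m$. We make no assumption on the position of $\lambda$. Let $r$ be the point of $V$ nearest to $\lambda$, and put $d=\lambda-r$. Unless the switch is overloaded, $r=\lambda$ and $d=0$.

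We observe the system from a time $\tau$, in either of two regimes.
\begin{itemize}
\item[(S)] \emph{Steady state.} The process $(Q,M,k,S,A)$ is stationary, indexed by $\Z$, and $\tau=0$. No moments of $Q$ are assumed.
\item[(E)] \emph{Empty start.} Here $Q(0)=0$, and $\tau$ is uniform on $\{0,\dots,H-1\}$ and independent of the system. The horizon $H\geq1$ is arbitrary.
\end{itemize}
Regime (E) makes sense at critical load and in overload. The cumulative departures in a window of $T$ slots are
\[
G(T)=\sum_{t=\tau}^{\tau+T-1}D(t).
\]

Following \cite{SS}, call a sequence of systems in steady state, indexed by $n$, \emph{asymptotically smooth} if for every $i$
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\PP\big(S^{(n)}_i(0)=\dots=S^{(n)}_i(T-1)=0\big)=0 .
\]
Since $D\le S$, bounds on $\PP(G_i(T)=0)$ also bound this probability.

\section{Main results}\label{sec-results}

\begin{theorem}\label{th-main}
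Under MaxWeight, in regime (S) or (E), for all $T\ge1$ and $x,y\ge0$,
\begin{align}
\PP\Big(\max_{j\le T}\|Q(\tau+j)-Q(\tau)-jd\|\ge x\sigma\sqrt T\Big)&\le3e^{-x^2/32},\label{eq-incr}\\
\PP\big(|G_i(T)-r_iT|\ge y\big)&\le5\exp\Big(-\frac{\gamma_iy^2}{40\sigma^2T}\Big).\label{eq-serv}
\end{align}
In particular,
\begin{equation}\label{eq-gap}
\PP\big(G_i(T)=0\big)\le5\exp\Big(-\frac{\gamma_ir_i^2\,T}{40\sigma^2}\Big).
\end{equation}
\end{theorem}

The asymptotic smoothness theorem of \cite{SS} is an immediate consequence of \eqref{eq-gap}.

To treat dependent input, let $\rho(n)$ be the $L^2$ norm of the random variable
\[
\Big\|\sum_{t=0}^{n-1}\E[A(t)-\lambda\mid\F_0]\Big\|
+s\sum_m\Big|\sum_{t=0}^{n-1}\big(\PP(M(t)=m\mid\F_0)-\pi_m\big)\Big| .
\]
It does not depend on the scheduler, and it vanishes for i.i.d.\ input.

\begin{theorem}\label{th-dep}
Let the input be any stationary sequence with $\E\|A(0)\|^2<\infty$, and consider MaxWeight in regime (S). Put
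\[
v(T)^2=\E\|Q(T)-Q(0)\|^2,\qquad \theta^2=\E\|A(0)-D(0)\|^2+2\E\ip{Q(0)}{U(0)} .
\]
Then $\theta^2\le\E\|A(0)\|^2+s^2$, and
\begin{equation}\label{eq-dep}
v(T)\le4\sqrt T\Big(\theta+\frac12\sum_{j\ge0:\,2^j<T}2^{-j/2}\rho(2^j)\Big).
\end{equation}
For i.i.d.\ input, $v(T)\le\theta\sqrt T$.
\end{theorem}

These bounds pass to the departures through the identity
\begin{equation}\label{eq-id}
G(T)-rT=\sum_{t=\tau}^{\tau+T-1}(A(t)-\lambda)-\big(Q(\tau+T)-Q(\tau)-Td\big).
\end{equation}
For input driven by a finite irreducible Markov chain, $\rho$ is bounded and $v(T)=O(\sqrt T)$. For long-range dependent input with $\rho(n)=O(n^\chi)$, $\chi>1/2$, we get $v(T)=O(T^\chi)$. For any ergodic input, the mean ergodic theorem gives $\rho(n)=o(n)$, and hence $v(T)=o(T)$. So if heavy traffic is reached by scaling the arrivals of one ergodic input with $\lambda>0$, every sequence of steady states is asymptotically smooth.

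In a packet switch, $\ip{Q}{U}=0$ and $\E(A_i-D_i)^2\le\E A_i+\E D_i=2\lambda_i$. For i.i.d.\ input this gives
\begin{equation}\label{eq-burke}
\theta^2\le2\sum_i\gamma_i\lambda_i,\qquad \sum_i\gamma_i\Var G_i(T)\le6T\sum_i\gamma_i\lambda_i .
\end{equation}
In aggregate, then, the output is at most six times as variable as Poisson traffic, on every time scale. The next theorem obtains a similar property flow by flow. Let $\Theta_i=\min\{T\ge1:G_i(T)>0\}$ be the wait for the next departure of flow $i$, and let $\lambda_{\min}=\min_i\lambda_i$.

\begin{theorem}\label{th-weights}
Consider any packet switch with $\lambda$ in the interior of $V$ and $\PP(A(0)=0)>0$. There are weights $\gamma>0$ and a stationary randomized tie-breaking rule for which MaxWeight has a unique steady state and, for every flow $i$ and every $T\ge1$,
\[
\Var G_i(T)\le16\,\lambda_iT\log_2^2(4T),\qquad
\E\Theta_i\le\frac{C}{\lambda_i}\log\frac{2N}{\lambda_{\min}} .
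\]
Here $C$ is an absolute constant.
\end{theorem}

Under any scheduler in steady state, $\PP(G_i(T)>0)\le\lambda_iT$, and so $\E\Theta_i\ge1/(2\lambda_i)$. Thus Theorem~\ref{th-weights} is optimal up to the logarithm, for all flows at once. We do not know whether the logarithm is needed.

The weights in Theorem~\ref{th-weights} depend on the law of the input, and the proof does not compute them. When service is deterministic there is an explicit alternative. Run MaxWeight on a virtual copy of the queues, with the same arrivals and initial state. Divide time into frames of $B$ slots, and in each frame play the virtual decisions of the previous frame in uniformly random order. Call this rule \emph{replay}.

\begin{corollary}\label{cor-replay}
Consider a packet switch with one switch state and deterministic service vectors, and let the virtual system be in steady state. Under replay, each queue exceeds its MaxWeight value by at most $2B$ at all times. From any slot $t\ge B$, the mean wait until flow $i$ is offered service is at most $(1+o(1))/\lambda_i$ as $B\to\infty$. The $o(1)$ term depends only on $B$ and a positive lower bound on $\gamma_i\lambda_i^2/\sigma^2$.
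\end{corollary}

Without tuning or replay, the time scale $\sigma^2/(\gamma_i\lambda_i^2)$ in \eqref{eq-gap} cannot be reduced, either as a function of $\lambda_i$ or as a function of $\sigma$.

\begin{theorem}\label{th-sharp}
There is an absolute constant $c>0$ with the following property. In each case below there is a packet switch, with independent Bernoulli arrivals and $\gamma=(1,\dots,1)$, in which flow $i$ is offered no service in slots $0,\dots,T-1$ with steady-state probability at least $1/2$.
\begin{itemize}
\item[(i)] $N=2$, $\lambda_i$ is any sufficiently small positive number, and $T=\lfloor c/\lambda_i^2\rfloor$.
\item[(ii)] $N$ is any sufficiently large odd number, $\lambda_i=1/4$, and $T=\lfloor cN\rfloor$.
\end{itemize}
In both cases one can take $\sigma^2=9N$.
\end{theorem}

\begin{theorem}\label{th-alpha}
There is a switch with four flows that has the following property. For every $\alpha>0$, $\alpha\ne1$, there are deterministic arrivals with rates $\lambda^{(n)}$ in the interior of $V$, converging to a maximal point $\lambda^\star>0$ of $V$, and steady states of MaxWeight-$\alpha$ such that
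\[
\liminf_{n\to\infty}\PP\big(S_4^{(n)}(0)=\dots=S_4^{(n)}(T-1)=0\big)\ge\tfrac12\qquad\text{for every }T .
\]
\end{theorem}

Deterministic arrivals with random service are the setting of debt-based scheduling \cite{HBK}. They are covered by Theorem~\ref{th-main}, but they do not satisfy the density assumption of \cite{SS}.

\section{Background on drift conditions}\label{sec-back}

We use Foster's criterion in the following form. A countable Markov chain has a stationary distribution if some nonnegative function has finite drift everywhere, and drift at most $-1$ outside a finite set.

We also use the maximal Azuma--Hoeffding inequality. Suppose a martingale starts at $0$ and each increment lies, given the past, in an interval of length $2\sigma$. Then it reaches level $y$ within $T$ steps with probability at most $\exp(-y^2/(2\sigma^2T))$.

The next two lemmas are standard in substance. We include their short proofs.

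\begin{lemma}\label{lem-drift}
(i) If $W(\cdot)$ is a real stationary sequence and $W(t)-W(0)$ is integrable, then $\E[W(t)-W(0)]=0$.

(ii) Let $L,\varphi\ge0$ be finite functions with $L(0)=0$, and let $\psi$ be bounded. Suppose that
\[
\E[L(Q(t+1))\mid\F_t]\le(L-\varphi+\psi)(Q(t))\qquad\text{for all }t.
\]
Then $\E\varphi(Q(\tau))\le\E\psi(Q(\tau))$ in both regimes.
\end{lemma}

\begin{proof}
For (i), truncate $W$ to $[-n,n]$ and use dominated convergence. For (ii) in regime (E), take expectations and sum over $t<H$. In regime (S), stationarity and Jensen's inequality give
\[
0\le\E\big[\big((L-\varphi+\psi)\wedge n-L\wedge n\big)(Q(0))\big].
\]
The integrand is at most $\sup|\psi|$ and tends to $(\psi-\varphi)(Q(0))$ as $n\to\infty$. Apply Fatou's lemma.
\end{proof}

By (i), in steady state $\E D(t)=\lambda$. Hence $\lambda\in V$ and $d=0$ in regime (S).

\begin{lemma}\label{lem-large}
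Let $W(1)=W(0)+\xi+R$, where $W(0)$ and $W(1)$ are nonnegative and have the same law. Suppose $\xi$ is independent of $W(0)$, $|\xi|\le2$ and $\E\xi\le0$. Then for $x\ge0$,
\[
\PP(W(0)\le x)\,\E\xi^2\le2(x+4)\,\E R^+ .
\]
\end{lemma}

\begin{proof}
The function $\psi(w)=((x+2-w)^+)^2$ is convex and nonincreasing, with slope at least $-2(x+4)$ on $[-2,\infty)$. Therefore
\[
\psi(W(1))\ge\psi(W(0))+\psi'(W(0))\,\xi+\xi^2\one\{W(0)\le x\}-2(x+4)R^+ .
\]
Take expectations. The second term on the right has nonnegative mean.
\end{proof}

\section{Increments of the queue length process}\label{sec-incr}

For $z\in\R^N$ define
\[
h_m(z)=\max_{x\in V_m}\ip zx,\qquad
f(z)=\sum_m\pi_mh_m(z)-\ip zr=\max_{x\in V}\ip{z}{x-r}.
\]
The function $f$ is convex, subadditive and nonnegative. Since $0\in V$, we have $\|d\|\le\|\lambda\|\le a$ and $\|r\|\le2a$, so $f$ is $\sigma$-Lipschitz. Since $r$ is the projection of $\lambda$ on $V$, we have $f(d)=0$. Hence
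\begin{equation}\label{eq-d}
f(z+d)\le f(z).
\end{equation}

Let $\bar D(t)=\E[D(t)\mid\F_t,M(t)]$. This vector lies in $V_{M(t)}$, because $0\le D(t)\le S(t)$. Together with the MaxWeight rule, this gives, for all $z$,
\begin{equation}\label{eq-two}
\begin{split}
\ip z{\bar D(t)}&\le h_{M(t)}(z),\\
\ip{Q(t)}{\bar D(t)}&=h_{M(t)}(Q(t))-\E[\ip{Q(t)}{U(t)}\mid\F_t,M(t)].
\end{split}
\end{equation}
Put $X(t)=Q(t+1)-Q(t)-d$ and $b(t)=\|X(t)\|^2+2\ip{Q(t)}{U(t)}$.

\begin{lemma}\label{lem-comp}
We have $\|X(t)\|^2\le b(t)\le\sigma^2$. For every $\F_t$-measurable $z\in\R^N$,
\begin{equation}\label{eq-comp}
\E\big[\|Q(t)+X(t)-z\|^2\mid\F_t\big]\le\|Q(t)-z\|^2+2f(z)-2f(Q(t))+\E[b(t)\mid\F_t].
\end{equation}
\end{lemma}

\begin{proof}
If $U_i>0$ then $Q_i=D_i$. Hence
\begin{equation}\label{eq-waste}
\|D\|^2+2\ip QU=\|D\|^2+2\ip DU\le\|S\|^2 .
\end{equation}
Also $\|X\|\le2a+\|D\|$, so $b\le4a^2+4as+s^2=\sigma^2$. Next, $\E[X(t)\mid\F_t]=r-\E[D(t)\mid\F_t]$. Averaging \eqref{eq-two} over $M(t)$ gives
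\[
\E[\ip{Q(t)-z}{X(t)}\mid\F_t]\le f(z)-f(Q(t))+\E[\ip{Q(t)}{U(t)}\mid\F_t].
\]
Now expand the square in \eqref{eq-comp}.
\end{proof}

The queues may be arbitrarily long, but $f(Q)$ is always of order $\sigma^2$.

\begin{lemma}\label{lem-tail}
Let $F=f(Q(\tau))/\sigma^2$. In both regimes, $\E F\le1/2$ and $\PP(F>u)\le2^{(1-u)/2}$ for all real $u$.
\end{lemma}

\begin{proof}
Fix $u\ge0$. The set $K=\{z:f(z)\le u\sigma^2\}$ is closed and convex, and contains $0$. By \eqref{eq-d}, $K+d\subset K$. Let $L(q)=\dist(q,K)^2$, and let $z$ be the projection of $Q(t)$ on $K$. Then $L(Q(t+1))\le\|Q(t)+X(t)-z\|^2$, and $f(Q(t))-f(z)\ge(f(Q(t))-u\sigma^2)^+$.

If $f(Q(t))\le(u-1)\sigma^2$, then
\[
f(Q(t+1))\le f(Q(t)+X(t))\le u\sigma^2,
\]
so $L$ vanishes at both times. In the remaining case we use Lemma~\ref{lem-comp}. Altogether,
\[
\E[L(Q(t+1))\mid\F_t]\le L(Q(t))-2\big(f(Q(t))-u\sigma^2\big)^++\sigma^2\one\{f(Q(t))>(u-1)\sigma^2\}.
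\]
Lemma~\ref{lem-drift}(ii) now yields
\[
J(u):=\E(F-u)^+\le\tfrac12\PP(F>u-1).
\]
So $J(0)\le1/2$, and $J(u)\le J(u-2)/2$ for $u\ge2$ by Markov's inequality. It follows that $\PP(F>2j+1)\le J(2j)\le2^{-j-1}$ for $j=0,1,\dots$. This proves the tail bound for $u\ge1$. For $u<1$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Condition on $\tau$ and on the history before slot $\tau$. Put
\[
Z_j=Q(\tau+j)-Q(\tau)-jd,\qquad \kappa=\sigma^2(1+2F).
\]
Apply Lemma~\ref{lem-comp} at time $\tau+j$ with $z=Q(\tau)+jd$. By \eqref{eq-d} and $f\ge0$, the drift of $\|Z_j\|^2$ is at most $\kappa$.

The process $R_j=(\|Z_j\|^2+\kappa T)^{1/2}$ changes by at most $\sigma$ per step. By Jensen's inequality its drift is at most $\kappa/(2R_j)\le\frac12\sqrt{\kappa/T}$. The Azuma--Hoeffding inequality shows that, except with probability $e^{-x^2/32}$,
\[
\max_{j\le T}\|Z_j\|<\tfrac32\sqrt{\kappa T}+\tfrac14x\sigma\sqrt T .
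\]
The right side is at most $x\sigma\sqrt T$ unless $F>x^2/8-1/2$. By Lemma~\ref{lem-tail}, that event has probability at most $2^{3/4-x^2/16}\le2e^{-x^2/32}$. This proves \eqref{eq-incr}.

For \eqref{eq-serv}, set $x=y\sqrt{\gamma_i}/(\sigma\sqrt T)$ and use \eqref{eq-id}. By \eqref{eq-incr}, the $i$-th component of $Z_T$ has modulus at least $0.9y$ with probability at most $3e^{-0.81x^2/32}\le3e^{-x^2/40}$. Since $0\le\sqrt{\gamma_i}A_i(t)\le\sigma/2$, Hoeffding's inequality shows that the arrival term has modulus at least $0.1y$ with probability at most $2e^{-0.08x^2}$. Adding the two bounds gives \eqref{eq-serv}. Taking $y=r_iT$ gives \eqref{eq-gap}.
\end{proof}

\section{Steady state with dependent input}\label{sec-dep}

\begin{proof}[Proof of Theorem~\ref{th-dep}]
The bound on $\theta$ follows from \eqref{eq-waste} and $\ip AD\ge0$. Define the random functions
\[
g_t(z)=\sum_m(\one\{M(t)=m\}-\pi_m)\,h_m(z)-\ip z{A(t)-\lambda},
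\]
so that $h_{M(t)}(z)-\ip z{A(t)}=f(z)+g_t(z)$. The relations \eqref{eq-two} do not use independence of the input. Expanding the square and applying them with $z=Q(0)$, we get
\[
v(t+1)^2\le v(t)^2+\theta^2+2\E[f(Q(0))-f(Q(t))]+2\E[g_t(Q(0))-g_t(Q(t))].
\]
All differences here are integrable, because $Q(t)-Q(0)$ and the Lipschitz constants are in $L^2$. The term with $f$ vanishes by Lemma~\ref{lem-drift}(i). Hence
\[
v(T)^2\le T\theta^2+2I(T),\qquad I(T)=\sum_{t=0}^{T-1}\E[g_t(Q(0))-g_t(Q(t))].
\]
For i.i.d.\ input, $\E[g_t(z)\mid\F_t]=0$ for all $z$. Then $I(T)=0$ and $v(T)\le\theta\sqrt T$.

In general $I(1)=0$. Insert $Q(n)$ in the terms of $I(2n)$ with $t\ge n$. Stationarity gives
\[
I(2n)=2I(n)+\E[\bar g(Q(0))-\bar g(Q(n))],\qquad \bar g(z)=\sum_{t=n}^{2n-1}\E[g_t(z)\mid\F_n].
\]
Each $h_m$ is $s$-Lipschitz, so the Lipschitz constant of $\bar g$ has $L^2$ norm at most $\rho(n)$. Therefore $I(2n)\le2I(n)+\rho(n)v(n)$. With $u_j=2^{-j/2}v(2^j)$ and $\rho_j=2^{-j/2}\rho(2^j)$, this gives
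\[
u_l^2\le y_l^2,\qquad\text{where } y_l=\Big(\theta^2+\sum_{j<l}u_j\rho_j\Big)^{1/2}.
\]
Now $y_{l+1}^2\le y_l^2+y_l\rho_l\le(y_l+\rho_l/2)^2$. By induction, $u_l\le\theta+\frac12\sum_{j<l}\rho_j$.

Finally, $v$ is subadditive, so $v(T)\le\sum_{2^l\le T}2^{l/2}u_l$. Since $\sum_{2^l\le T}2^{l/2}\le4\sqrt T$, we obtain \eqref{eq-dep}.
\end{proof}

\section{Smoothness for each flow}\label{sec-weights}

Assume the hypotheses of Theorem~\ref{th-weights}. Put $\delta=\lambda_{\min}/(3N)$ and
\[
\Gamma=\Big\{\gamma:\ \sum_i\gamma_i=1,\ \ \gamma_i\ge\delta\text{ for all }i\Big\}.
\]
For $\gamma\in\Gamma$ we may take $\sigma=3$.

MaxWeight is discontinuous in $\gamma$, so we first perturb it. For $0<\eta\le1$, the \emph{$(\gamma,\eta)$-rule} chooses decision $k$ in state $(q,m)$ with probability proportional to
\[
\big(\eta-h_m(q)+\ip q{\mu^{m,k}}\big)^+ .
\]
These probabilities are continuous in $\gamma$, and the chosen weight is within $\eta$ of the maximum. A \emph{$(\gamma,0)$-rule} is MaxWeight with any stationary randomized tie-breaking. Write $v_i(T)^2=\E(Q_i(T)-Q_i(0))^2$ in steady state.

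\begin{lemma}\label{lem-cont}
Every $(\gamma,\eta)$-rule with $\gamma\in\Gamma$ and $0\le\eta\le1$ has a unique steady state, and
\begin{equation}\label{eq-walras}
\sum_i\gamma_i\Big(\frac{v_i(T)^2}T-2\lambda_i\Big)\le2\eta\qquad\text{for all }T\geq1 .
\end{equation}
If a sequence of such rules converges pointwise to another such rule, then each $v_i(T)$ converges to its value under the limit rule.
\end{lemma}

\begin{proof}
Inequality \eqref{eq-comp} holds with $2\eta$ added on the right. Choose $\epsilon>0$ with $\lambda+\epsilon(1,\dots,1)\in V$. Then $f(q)\ge\epsilon\delta\sum_iq_i$ for $q\ge0$. Taking $z=0$, we see that the drift of $\|Q\|^2$ is at most $11-2\epsilon\delta\sum_iQ_i$. So a stationary distribution exists, and Lemma~\ref{lem-drift}(ii) gives $\E\sum_iQ_i\le6/(\epsilon\delta)$.

From any $q\ne0$ there is a positive probability that no packet arrives and some packet leaves. Indeed, in some switch state the maximum weight is positive, and a maximizing decision is chosen with positive probability. So $0$ is reachable from every state, and the stationary distribution is unique.

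To get \eqref{eq-walras}, take $z=Q(0)$ and sum \eqref{eq-comp} over $0\le t<T$. The terms with $f$ vanish in expectation by Lemma~\ref{lem-drift}(i). As in \eqref{eq-burke}, $\E b(t)\le2\sum_i\gamma_i\lambda_i$.

For the last claim, the moment bound above makes the stationary distributions tight. Every limit point is stationary for the limit rule. By uniqueness, the finite-dimensional distributions converge. The claim follows because $|Q_i(T)-Q_i(0)|\le T$.
\end{proof}

\begin{lemma}\label{lem-fixed}
For any probability distribution $(c_j)_{j\ge0}$ there is a $(\gamma,0)$-rule, with $\gamma\in\Gamma$, such that
\[
\sum_jc_j\,2^{-j}v_i(2^j)^2\le3\lambda_i\qquad\text{for every }i .
\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1]$. For the $(\gamma,\eta)$-rule put
\[
e_i(\gamma)=\sum_jc_j2^{-j}v_i(2^j)^2-2\lambda_i .
\]
Then $e_i\ge-2$, and \eqref{eq-walras} gives $\sum_i\gamma_ie_i(\gamma)\le2\eta$. It also gives $v_i(T)^2/T\le4/\delta$, so the series converges uniformly. By Lemma~\ref{lem-cont}, $e$ is continuous on $\Gamma$.

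Map $\gamma$ to the ordinary Euclidean projection of $\gamma+e(\gamma)$ on $\Gamma$. By Brouwer's theorem this map has a fixed point $\gamma^\eta$. At the fixed point,
\[
\sum_l\gamma'_le_l(\gamma^\eta)\le\sum_l\gamma^\eta_le_l(\gamma^\eta)\le2\eta\qquad\text{for all }\gamma'\in\Gamma .
\]
Choose $\gamma'_l=\delta+(1-N\delta)\one\{l=i\}$. We get $(1-N\delta)e_i(\gamma^\eta)\le2\eta+2N\delta$. Since $N\delta=\lambda_{\min}/3\le1/3$, it follows that $e_i(\gamma^\eta)\le3\eta+\lambda_{\min}$.

Let $\eta\to0$ along a sequence for which $\gamma^\eta$ converges to some $\gamma\in\Gamma$ and the rules converge at each of the countably many states. The limit rule uses only decisions of maximum weight for $\gamma$. Lemma~\ref{lem-cont} and Fatou's lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-weights}]
Put $\beta=\lambda_{\min}^3/(1080N)$ and $L=\lceil2\log_2(1/\beta)\rceil$. Apply Lemma~\ref{lem-fixed} with
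\[
c_j=\frac1{2(j+1)(j+2)}+\frac{\one\{j<L\}}{2L}.
\]
By subadditivity of $v_i$ and the Cauchy--Schwarz inequality,
\[
v_i(T)^2\le\Big(\sum_{2^j\le T}v_i(2^j)\Big)^2\le3\lambda_i\sum_{2^j\le T}\frac{2^j}{c_j}\le12\lambda_iT\log_2^2(4T).
\]
By \eqref{eq-id}, $(\Var G_i(T))^{1/2}\le\sqrt{\lambda_iT}+v_i(T)$. The variance bound follows, since $\log_2(4T)\ge2$ and $\frac12+\sqrt{12}<4$.

Next, $\E\Theta_i=1+\sum_{T\ge1}\PP(G_i(T)=0)$, and the terms are nonincreasing in $T$. By Chebyshev's inequality, the terms with $T<2^L$ sum to at most
\[
\sum_{j<L}2^j\cdot\frac{2\lambda_i2^j+2v_i(2^j)^2}{(\lambda_i2^j)^2}
\le\frac{2L}{\lambda_i}+\frac{2\cdot6L\lambda_i}{\lambda_i^2}=\frac{14L}{\lambda_i}.
\]
By \eqref{eq-gap} and $\gamma_i\ge\delta$, the remaining terms sum to at most
\[
\sum_{T\ge\beta^{-2}}5e^{-\beta T}\le10\beta^{-1}e^{-1/\beta}\le1 .
\]
Thus $\E\Theta_i\le16L/\lambda_i$.
\end{proof}

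\begin{proof}[Proof of Corollary~\ref{cor-replay}]
Let replay idle in the first frame. The cumulative service that it offers to flow $i$ never exceeds the virtual one, and lags it by at most $2B$. So in any interval replay offers at most $2B$ less. A queue length is a maximum, over starting times, of arrivals minus offered service, with the initial content added for the start at $0$. This gives the first claim.

Put $\beta=\gamma_i\lambda_i^2/\sigma^2$ and $p=(1-B^{-1/4})\lambda_i$. Call a frame good if replay offers service to flow $i$ in at least $pB$ of its slots. By \eqref{eq-serv}, a frame after the first is bad with probability at most $5e^{-\beta\sqrt B/40}$.

Condition on the virtual system. Any $j$ given slots of a good frame all miss flow $i$ with probability at most $(1-p)^j$, and different frames are ordered independently. If the current and next frames are good, the mean wait is therefore at most $1/p$. In every case the wait is at most $2B+\Theta$, where $\Theta$ is the virtual wait from the start of the current frame. So the mean wait is at most
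\[
1/p+\big(2B+(\E\Theta^2)^{1/2}\big)\big(10e^{-\beta\sqrt B/40}\big)^{1/2}.
\]
By \eqref{eq-gap}, $\E\Theta^2$ is bounded in terms of $\beta$.
\end{proof}

\section{Switches with long service gaps}\label{sec-lower}

Both examples have one switch state and $\lambda$ in the interior of $V$, so a steady state exists. From now on $\zeta(t)\in\{0,1\}$ denotes a sequence of independent fair coins.

\begin{proof}[Proof of Theorem~\ref{th-sharp}(i)]
Decision $i\in\{1,2\}$ offers $\zeta(t)$ units to flow $i$ only. Ties go to flow $2$. Let $\lambda=(1/2-2\epsilon,\epsilon)$, and put $Y=Q_1-Q_2$ and $\xi=A_1-A_2-\zeta$.

While $Y\ge1$, flow $2$ is not served and $Y(t+1)=Y(t)+\xi(t)$. Since $\lambda_1=\E D_1=\PP(Y\ge1)/2$, we have $\PP(Y\le0)=4\epsilon$.

Apply Lemma~\ref{lem-large} to $W=Y^+$. The remainder $R$ is at most $A_2$ when $Y\ge1$, and at most $4$ otherwise. Thus $\E R^+\le17\epsilon$, while $\E\xi^2\ge1/4$. With $x=1/(1000\epsilon)$ and $\epsilon$ small,
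\[
\PP(Y(0)\le x)\le136(x+4)\epsilon\le1/4 .
\]
The steps $\xi$ have mean $-3\epsilon$ and variance at most $1$. By Kolmogorov's inequality, if $c$ is small, their partial sums stay above $-x$ for $\lfloor c/\epsilon^2\rfloor$ steps with probability at least $3/4$. So with probability at least $1/2$, $Y$ stays positive throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}(ii)]
Let $N=2n+1$. There are two groups of $n$ flows, each flow with rate $1/2-n^{-3}$, and a flow $0$ with rate $1/4$. The first decision serves the whole first group, and the second serves the whole second group. The third, \emph{mixed}, decision serves flow $0$, and also serves both groups if $\zeta(t)=1$.

Let $Y$ be the total queue of the first group minus that of the second. The mixed decision is chosen if $|Y|<2Q_0$, and is not chosen if $|Y|>2Q_0$. When it is not chosen, a group with the larger total is served. We have
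\[
f(Q)\ge\max(|Y|/2,Q_0)-Q_0/4\ge3|Y|/8 ,
\]
so $\E|Y|=O(n)$ by Lemma~\ref{lem-tail}.

Every decision offers the groups $n$ units on average, so they waste $2n^{-2}$ units per slot on average. We discard the event, of probability $o(1)$, that they waste any service in slots $-n,\dots,n$. Let $\xi(t)$ be the difference between the arrivals of the two groups. Then $Y(t+1)-Y(t)-\xi(t)\in\{-n,0,n\}$, with value $0$ under the mixed decision. Put
\[
\psi(t)=\dist(Y(t),n\Z)-2Q_0(t).
\]
Flow $0$ is not served when $\psi(t)>0$. Fix a small $\kappa\in(0,1)$ and let $n\to\infty$.

\emph{Step 1: $\PP(|\psi(0)|\le\kappa n)\le C\sqrt\kappa+o(1)$, with $C$ absolute.}
Let $l=\lfloor\kappa n\rfloor$ and $\Xi=\sum_{t=-l}^{-1}\xi(t)$. Since $|Q_0(0)-Q_0(-l)|\le l$, the event in question implies
\[
|\dist(Y(-l)+\Xi,n\Z)-2Q_0(-l)|\le3\kappa n .
\]
Given $\F_{-l}$, this confines $\Xi/n$ modulo $1$ to two arcs of length at most $6\kappa$. The variable $\Xi/n$ is independent of $\F_{-l}$ and converges in law to $N(0,\kappa/2)$. Modulo $1$ this limit has density $O(\kappa^{-1/2})$, and the convergence is uniform over arcs. The claim follows.

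\emph{Step 2: $\PP(\psi(0)<-\kappa n)\le1/4+o(1)$.}
Now let $l=\lfloor n^{1/3}\rfloor$. By Markov's inequality, with probability $1-o(1)$ we have $|Y(0)|\le n\sqrt l$ and $\sum_{t=0}^{l-1}|\xi(t)|\le\kappa n/4$. Assume this, and assume $\psi(0)<-\kappa n$. For $0\le t<l$ write
\[
Y(t)=y+j(t)n+e(t),\qquad |y|=\dist(Y(0),n\Z),\quad e(t)=\sum_{u=0}^{t-1}\xi(u),\quad j(t)\in\Z .
\]
For large $n$ we have $|y+e(t)|<\min(n,2Q_0(t))$. So the mixed decision is chosen whenever $j(t)=0$. A mixed decision leaves $j$ unchanged, and any other decision lowers $|j|$ by one. Hence at most $\sqrt l+1$ of these $l$ decisions are not mixed. Each mixed decision removes a packet of flow $0$, since $Q_0(t)>0$. As $\E G_0(l)=l/4$, the claim follows.

\emph{Step 3.} Choose $\kappa$ so that, by Steps 1 and 2, $\PP(\psi(0)>\kappa n)\ge2/3$ for large $n$. Let $T=\lfloor\kappa^2n/20\rfloor$. In $T$ slots, $2Q_0$ grows by at most $\kappa n/2$. Since $\Var\xi\le n/2$, Kolmogorov's inequality shows that the partial sums of $\xi$ stay within $\pm\kappa n/2$ with probability at least $9/10$. So $\psi$ stays positive for $T$ slots with probability at least $2/3-1/10-o(1)>1/2$.
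\end{proof}

\section{MaxWeight-$\alpha$ with $\alpha\ne1$}\label{sec-alpha}

In our example two flows form a slowly turning clock, and flow $4$ is served only while the clock is in a certain arc. Flows $3$ and $4$ control the length of the arc. For $\alpha\ne1$ the loads can be arranged so that they adjust it far more slowly than the clock turns.

Let $\gamma=(1,1,1,1)$. Decisions $1,2,3$ offer, respectively,
\[
\zeta(t)\,(2,0,1,0),\qquad \zeta(t)\,(1,1,0,1),\qquad \zeta(t)\,(0,2,1,0).
\]
Fix $n\ge8$, put $\delta=1/n$, and let the arrivals be deterministic:
\[
A(t)=\lambda=\big(\tfrac12+\delta-\epsilon,\ \tfrac12-\delta-\epsilon,\ \tfrac14-\epsilon',\ \tfrac14-\epsilon'\big).
\]
Here $\epsilon$ and $\epsilon'$ are small positive rationals. We take $\epsilon'$ within a factor $2$ of $\epsilon^{1/2}$ if $\alpha>1$, and of $\epsilon^{2/\alpha}$ if $\alpha<1$.

Write $w_i=Q_i^\alpha$, and fix any stationary tie-breaking rule. Decision $2$ is chosen if $|w_1-w_2|<w_4-w_3$, and is not chosen if $|w_1-w_2|>w_4-w_3$.

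\begin{lemma}\label{lem-scales}
A steady state exists. As $\epsilon\to0$ with $n$ fixed, the following limits hold in probability in steady state: $Q_1\to\infty$, $Q_2/Q_1\to1$, and, for $i=3,4$,
\[
Q_i/Q_1\to0\ \text{ if }\alpha>1,\qquad Q_i/Q_1\to\infty\ \text{ if }\alpha<1 .
\]
\end{lemma}

\begin{proof}
The vector $\lambda+(\epsilon,\epsilon,\epsilon',\epsilon')$ is the convex combination of the three mean service vectors with coefficients $\frac14+\delta,\frac12,\frac14-\delta$. Each coefficient is at least $1/8$. Hence, for an absolute $c>0$,
\begin{equation}\label{eq-fw}
f(w)\ge\epsilon(w_1+w_2)+\epsilon'(w_3+w_4)+c|w_1-w_2|+c|w_3-w_4| .
\end{equation}
Increments are bounded, and waste occurs only at queues shorter than $2$. So the drift of $\sum_iQ_i^{1+\alpha}/(1+\alpha)$ is at most $-f(w)+C$ if $\alpha<1$. If $\alpha>1$ it is at most
\[
-f(w)+C\Big(1+\sum_iQ_i^{\alpha-1}\Big)\le-\tfrac12f(w)+C'\epsilon^{1-\alpha},
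\]
where we used $f(w)\ge\epsilon\sum_iw_i$. The constants depend only on $\alpha$. The chain started at $0$ stays on a lattice, so Foster's criterion gives a steady state. By Lemma~\ref{lem-drift}(ii), $\E f(w)$ is $O(1)$ if $\alpha<1$, and $O(\epsilon^{1-\alpha})$ if $\alpha>1$.

Let $W=Q_1+Q_2$ and $W'=Q_3+Q_4$. Lemma~\ref{lem-large} applies to $W$ with $\xi=1-2\epsilon-2\zeta$ and $R=U_1+U_2$, where $\E R=2\epsilon$. It applies to $W'$ with $\xi=\frac12-2\epsilon'-\zeta$ and $R=U_3+U_4$, where $\E R=2\epsilon'$. Thus $1/W=O_P(\epsilon)$ and $1/W'=O_P(\epsilon')$.

If $\alpha>1$, \eqref{eq-fw} gives $|w_1-w_2|=O_P(\epsilon^{1-\alpha})$ and $w_3+w_4=O_P(\epsilon^{1/2-\alpha})$. Both are $o_P(W^\alpha)$, which proves the claim.

If $\alpha<1$, \eqref{eq-fw} shows that $|w_1-w_2|$ and $|w_3-w_4|$ are $O_P(1)$. So $Q_2/Q_1\to1$ and $Q_4/Q_3\to1$. It also gives $W=O_P(\epsilon^{-1/\alpha})$, and hence $W/W'=O_P(\epsilon^{1/\alpha})$.
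\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-alpha}]
Keep $n$ fixed and let $\epsilon\to0$. Put $Y=Q_1-Q_2$, $\kappa=\alpha Q_1(0)^{\alpha-1}$, and
\[
y(t)=\frac{w_1(t)-w_2(t)}{\kappa},\qquad u(t)=\frac{w_4(t)-w_3(t)}{\kappa},\qquad \hat y(t)=y(0)+Y(t)-Y(0).
\]
In slots $0,\dots,n$ each queue moves by at most $2n$. By Lemma~\ref{lem-scales} and the mean value theorem, $w_i(t)-w_i(0)$ equals $\kappa(Q_i(t)-Q_i(0))+o_P(\kappa)$ for $i=1,2$, and is $o_P(\kappa)$ for $i=3,4$. So, with probability tending to $1$, flows $1$ and $2$ waste no service in these slots, and
\[
|y(t)-\hat y(t)|\le\delta/10,\qquad |u(t)-u(0)|\le\delta/10\qquad(0\le t\le n).
\]
On this event $\hat y(t+1)-\hat y(t)\in2\delta+2\Z$, and the increment equals $2\delta$ under decision $2$.

Call $t$ an \emph{exit} if $k(t)=2$ and $k(t+1)\ne2$. At an exit, $|y(t)|\le u(t)$ and $|y(t+1)|\ge u(t+1)$. Therefore $\hat y(t)$ is within $3\delta$ of $u(0)$ or of $-u(0)$. Modulo $2$, the points $\hat y(0),\dots,\hat y(n-1)$ are distinct and equally spaced at distance $2\delta$. So at most $8$ of the slots $0,\dots,n-1$ are exits. By stationarity, the probability of an exit at time $0$ is at most $8/n+o(1)$.

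For each $n$ choose $\epsilon$ so small that this probability is at most $9/n$ and $\epsilon,\epsilon'\le1/n^2$. This defines $\lambda^{(n)}$. It lies in the interior of $V$ and tends to the maximal point $\lambda^\star=(\frac12,\frac12,\frac14,\frac14)$.

In steady state, entrances to decision $2$ are as frequent as exits. Also $\lambda_3=\E D_3\le\PP(k(0)\ne2)/2$. Hence
\[
\PP\big(k(t)\ne2\text{ for }0\le t<T\big)\ge\tfrac12-2\epsilon'-9T/n .
\]
Flow $4$ is offered service only under decision $2$. Let $n\to\infty$.
\end{proof}

\section{Generalization to multi-hop networks}\label{sec-multi}

Suppose a fraction $P_{ij}$ of the work served at queue $i$ joins queue $j$, where $P$ is substochastic with spectral radius less than $1$. Then
\[
Q(t+1)=Q(t)-D(t)(I-P)+A(t).
\]
Assume that the vector of total rates $\nu=\lambda(I-P)^{-1}$ lies in $V$, and put $d=0$. Let $w_i(z)=\gamma_iz_i-\sum_jP_{ij}\gamma_jz_j$, and redefine
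\[
h_m(z)=\max_{x\in V_m}\ip z{x(I-P)}=\max_k\sum_i\mu_i^{m,k}w_i(z)^+,\qquad
f(z)=\sum_m\pi_mh_m(z)-\ip z\lambda .
\]
Again $f$ is convex and nonnegative. The back-pressure algorithm \cite{TE} picks a decision attaining $h_{M(t)}(Q(t))$. It sets $D_i=\min(Q_i,S_i)$ if $w_i(Q)>0$, and $D_i=0$ otherwise.

We still have $\bar D(t)\in V_{M(t)}$, so $\ip z{\bar D(t)(I-P)}\le h_{M(t)}(z)$ for all $z$. Since $w_i(Q)\le\gamma_iQ_i$,
\[
\ip Q{D(I-P)}\ge\sum_iS_iw_i(Q)^+-\sum_i\gamma_iQ_i(S_i-Q_i)^+\ge\sum_iS_iw_i(Q)^+-s^2/4 .
\]
These two relations replace \eqref{eq-two}.

Let $s'$ be $s$ times the operator norm of $x\mapsto x(I-P)$, and let $\sigma=2a+s+s'$. Then $f$ is $\sigma$-Lipschitz, and Lemma~\ref{lem-comp} holds with $b(t)=\|X(t)\|^2+s^2/2\le\sigma^2$. The proofs of Lemma~\ref{lem-tail} and of \eqref{eq-incr} use nothing else, so both statements hold for back-pressure. In the same way, the bounds on $v(T)$ in Theorem~\ref{th-dep} hold with $\theta^2=\E b(0)$ and with $s'$ in place of $s$ in the definition of $\rho$.

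Finally, $G(T)-\nu T$ is the right side of \eqref{eq-id} multiplied by the nonnegative matrix $(I-P)^{-1}$. By the Cauchy--Schwarz inequality, \eqref{eq-serv} and \eqref{eq-gap} therefore hold with $r_i$ replaced by $\nu_i$, and with $1/\gamma_i$ replaced by $\sum_j\big((I-P)^{-1}\big)_{ji}^2/\gamma_j$. Thus every link that carries traffic is served smoothly, uniformly up to and including critical load.

\end{document}
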